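\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{notations}{Notations}

\newcommand{\proba}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\gen}{\mathscr{L}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\tr}{^{\intercal}}
\newcommand{\res}{\rho^{*}}
\newcommand{\remp}{\rho^{*}_{\mathrm{emp}}}
\newcommand{\Memp}{M_{\mathrm{emp}}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\spr}{spr}
\DeclareMathOperator{\diag}{diag}

\title{Resilience from a sample:\\ a short proof without quasi-stationary distributions}
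\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Chazottes, Collet, Mart\'{\i}nez and M\'el\'eard bounded the error made when the engineering resilience of a multi-species birth-and-death process is estimated from a single realization. Their proof rests on quantitative convergence to the quasi-stationary distribution. We give a self-contained proof based on one Lyapunov function, Dynkin's formula and Chebyshev's inequality. The point is that the correlation and fluctuation-dissipation relations can be derived directly for the empirical covariances, without knowing that these converge. The observation time sufficient for an error of order $K^{-1/2}$, where $K$ is the population scale, drops from $K^5$ to $K^3$ when the dominant eigenvalues of the Jacobian matrix are semisimple. We also show by examples that the original statement needs a restriction on Jordan blocks.
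\end{abstract}

\tableofcontents

\section{Introduction and main results}

\subsection{Context and setting}

The engineering resilience of an ecosystem is the exponential rate at which small departures from equilibrium die out. It is defined through a differential equation, whereas the available data are randomly fluctuating numbers of individuals. Chazottes, Collet, Mart\'{\i}nez and M\'el\'eard \cite{ccmm} showed how to recover the resilience from these fluctuations. Our purpose is to give a short proof of their result.

The model is a Markov process $N(t)$ on $\mathbb{Z}_+^d$ which counts the individuals of $d$ species. In state $n$, species $j$ gains an individual at rate $KB_j(n/K)$ and loses one at rate $KD_j(n/K)$, where $K$ is a large parameter. The vector field $X=B-D$ has an attracting fixed point $x^*$ with positive coordinates (see Subsection \ref{hypo}). If $M$ is the Jacobian matrix of $X$ at $x^*$, the resilience is
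\[
\res=-\max\{\operatorname{Re}\lambda:\lambda\in\mathrm{Sp}(M)\}.
\]
Given a realization on $[0,T]$ and a lag $0\le u<T$, set
\[
\mu=\frac1T\int_0^TN(s)\dd s,\qquad
S(u)=\frac1{T-u}\int_0^{T-u}\big(N(s+u)-\mu\big)\big(N(s)-\mu\big)\tr\dd s .
\]
For $0<\tau<T$, the empirical matrix $\Memp$ of \cite{ccmm} is defined by
\[
\e^{\tau\Memp}=A:=S(\tau)\,S(0)^{-1},
\]
and the empirical resilience $\remp$ is minus the largest real part of its eigenvalues. A (complex) solution $\Memp$ exists exactly when $S(0)$ and $S(\tau)$ are invertible. We then say that $\remp$ is well defined. Whichever logarithm is chosen,
\[
\remp=-\tau^{-1}\log\spr(A),
\]
where $\spr$ denotes the spectral radius.

\subsection{Main results}

As in \cite{ccmm}, the initial state is of order $K$ and the lag is of order one. We therefore fix a compact set $Q\subset(0,\infty)^d$ and numbers $0<\tau_0\le\tau_1$, and always suppose that $N(0)=n\in KQ$ and $\tau\in[\tau_0,\tau_1]$.

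\begin{notations}
The letters $c$ and $C$ denote positive constants which may change from line to line. These constants, those implied by $\Oh(\cdot)$, and the meaning of ``$K$ large enough'' do not depend on $K$, $T$, $n$ or $\tau$. We write $|\cdot|$ for Euclidean norms and $\|\cdot\|_1$ for the $\ell^1$ norm. We denote by $m$ the largest size of a Jordan block of $M$ whose eigenvalue has real part $-\res$. Generically $m=1$.
\end{notations}

The following is the main theorem of \cite{ccmm} (Theorem 5.7 there).

\begin{theorem}\label{main}
Suppose that $m=1$, or that $m=2$ and the rates are of class $C^3$. For $K$ large enough and $\tau+CK^{-1}\log K\le T\le\e^{cK}$, with probability larger than $1-1/K$, the empirical resilience is well defined and
\begin{equation}\label{bound}
|\remp-\res|\le C\left(\frac{K^2}{\sqrt T}+\frac1{\sqrt K}\right).
\end{equation}
In particular, the error is $\Oh(1/\sqrt K)$ if moreover $T\ge K^5$.
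\end{theorem}

The statement printed in \cite{ccmm} has neither a lower bound on $T$ nor a condition on $m$. Neither can be omitted.

Concerning $T$, the estimator makes no sense if $T\le\tau$. If $0<T-\tau\le cK^{-1}\log K$, then with probability at least $K^{-1/2}$ there is no jump before time $T-\tau$. In that case $S(\tau)$ has rank at most one, so $\Memp$ does not exist when $d\ge2$.

Concerning $m$, the last step of the proof in \cite{ccmm} treats eigenvalues as Lipschitz functions of the matrix. This is not true at a Jordan block, and the conclusion itself can then fail.

\begin{proposition}\label{counter}
There are models satisfying the standing assumptions such that, for $\tau=1$, $T=K^5$ and $N(0)=\lfloor Kx^*\rfloor$, with probability bounded away from zero as $K\to\infty$,
\begin{enumerate}[(a)]
\item $|\remp-\res|\ge cK^{-3/8}$, with $m=d=2$ and rates of class $C^2$;
\item $|\remp-\res|\ge cK^{-1/3}$, with $m=d=3$ and rates of class $C^\infty$.
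\end{enumerate}
\end{proposition}

We shall deduce Theorem \ref{main} from a sharper estimate, valid for every $m$.

\begin{theorem}\label{matrix}
There is $C_0\ge1$ such that, for $K$ large enough and $C_0K^2\le T\le\e^{cK}$, with probability larger than $1-1/K$, the empirical resilience is well defined and
\[
|A-\e^{\tau M}|\le C\left(\frac K{\sqrt T}+\frac1{\sqrt K}\right),\qquad
|\remp-\res|\le C\,|A-\e^{\tau M}|^{1/m}.
\]
If the rates are of class $C^3$, one can replace $1/\sqrt K$ by $1/K$.
\end{theorem}

\subsection{A pathwise ``fluctuation-dissipation'' approach}

In \cite{ccmm}, a correlation relation and a fluctuation-dissipation relation are established for the covariances under the quasi-stationary distribution (qsd). The empirical covariances are then shown to approach those of the qsd. This requires the existence of the qsd, a rate of convergence to it and a pointwise lower bound on it, all taken from \cite{ccm}, followed by a long variance computation.

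We prove the two relations for the sample itself. By Dynkin's formula, the time average of $\gen f$ is small for any test function $f$, where $\gen$ is the generator. Powers of a Lyapunov function then bound the empirical moments. Linear functions, with a time lag, show that $S(\tau)$ is close to $\e^{\tau M}S(0)$. Quadratic functions give the fluctuation-dissipation relation, which bounds $S(0)$ from below and allows us to divide by it. No mixing estimate is needed, and no result of \cite{ccmm} or \cite{ccm} is used.

The tools are classical. For the martingale treatment of time averages see \cite{mst}, and for moment bounds from drift inequalities see \cite{gz}. The exponential function in Lemma \ref{exit} is a variant of the one in \cite[Theorem 4.1]{ccm}, and the inequality near the origin in the proof of Lemma \ref{lyap} appears in \cite[Section 3]{ccmm}. The matrix $A$ is the estimator of linear inverse modelling \cite{penland} and is essentially a least squares estimator. For linear systems, such estimators are analysed without mixing in \cite{simchowitz}. Other approaches to the long-time behaviour of density-dependent processes, based on couplings, can be found in \cite{bbl,prodhomme}. The splitting of a Jordan block behind Proposition \ref{counter} is an instance of Lidskii's theory \cite{mbo}.

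\subsection{Standing assumptions}\label{hypo}

The maps $B,D:\real_+^d\to\real_+^d$ have locally bounded second derivatives. We use only the following part of hypotheses H.1--H.8 of \cite{ccmm}. Throughout, $z$ stands for the function $z(x)=x-x^*$.

\begin{enumerate}[label=\textbf{A.\arabic*}]
\item\label{A1} $B(0)=D(0)=0$, and $X(x^*)=0$ for some $x^*\in(0,\infty)^d$. (From H.1, H.2.)
\item\label{A2} There are $\beta>0$ and $R>|x^*|$ such that $X(x)\cdot z\le-\beta|x||z|^2$ whenever $|x|<R$. (This is H.3.)
\item\label{A3} $X_j(x)>0$ if $x_j=0$ and $x\ne0$. (From H.4.)
\item\label{A4} There is $L\in(0,R)$ such that $\|B(x)\|_1\le\frac12\|D(x)\|_1$ whenever $\|x\|_1>L$. (From H.5.)
\item\label{A5} Each $D_j$ is positive on $(0,\infty)^d$. (From H.7.)
\end{enumerate}

Letting $x\to x^*$ in \ref{A2} gives $w\cdot Mw\le-\beta|x^*||w|^2$ for all $w\in\real^d$. Hence the eigenvalues of $M$ have negative real parts. The process will be stopped before it reaches the boundary of the orthant, so its behaviour there plays no role.

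\subsection{Organization of the paper}

Section \ref{sec:conf} confines the process to a compact set, Section \ref{sec:av} controls time averages, and Section \ref{sec:rel} derives the two relations and the theorems. For $m=1$ and $T\ge C_0K^2$, these three sections are the whole proof. (For comparison, the inversion of $S(0)$ in \cite{ccmm} is justified for $T\ge CK^4$.) Appendix \ref{app:short} covers shorter samples, for which the right-hand side of \eqref{bound} is at least of order $K$. Appendix \ref{app:jordan} deals with Jordan blocks.

\section{Confinement of the process}\label{sec:conf}

Let $x_t=N(t)/K$ and $z_t=x_t-x^*$. With $(\be_j)$ the canonical basis of $\real^d$, the generator of $(x_t)$ is
\[
\gen f(x)=K\sum_{j=1}^d\Big(B_j(x)\big(f(x+\tfrac{\be_j}K)-f(x)\big)+D_j(x)\big(f(x-\tfrac{\be_j}K)-f(x)\big)\Big).
\]
We first add barriers to $|z|^2$ to obtain a Lyapunov function adapted to $Q$.

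\begin{lemma}\label{lyap}
There are a $C^2$ function $V\ge|z|^2$ on $(0,\infty)^d$, equal to $|z|^2$ near $x^*$, and a number $v\ge1$, such that $V\le v-1$ on $Q$, the set $G=\{V\le v\}$ is compact, and
\[
V\le C|z|^2,\qquad|\nabla V|\le C|z|,\qquad X\cdot\nabla V\le-c|z|^2\qquad\text{on }G.
\]
\end{lemma}

\begin{proof}
By \ref{A1} and \ref{A2}, $X\cdot x^*\ge\beta|x||z|^2-C|x|^2$ near $0$. So there is $a\in(0,|x^*|^2)$ such that $X\cdot x^*\ge0$ when $x\cdot x^*\le a$. Since $B(x^*)=D(x^*)\neq0$, we have $\|x^*\|_1\le L$, and we increase $L$ slightly to make this inequality strict. Put $h_a(t)=(\log(a/t))_+^3$ and, for $\Lambda>0$,
\[
V_0(x)=|z|^2+\Lambda\,(\|x\|_1-L)_+^3+h_a(x\cdot x^*),\qquad x\in\real_+^d\setminus\{0\}.
\]
The last two terms have nonpositive derivatives along $X$. By \ref{A2}, it follows that $X\cdot\nabla V_0<0$ if $|x|<R$ and $x\ne x^*$. If $|x|\ge R$, then \ref{A4} gives
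\[
X\cdot\nabla V_0\le\Big(3|z|-\tfrac32\Lambda(\|x\|_1-L)^2\Big)\|D(x)\|_1,
\]
which is negative for all such $x$ once $\Lambda$ is large.

Let $v=1+\max_QV_0$. The set $\{V_0\le v\}$ is compact and avoids $0$. By \ref{A3} there is $b>0$, smaller than all coordinates of all points of $Q\cup\{x^*\}$, such that $X_j>0$ on $\{V_0\le v,\ x_j\le b\}$ for every $j$. Take $V=V_0+\sum_jh_b(x_j)$. Then $G$ is a compact subset of $(0,\infty)^d$, and $X\cdot\nabla V\le X\cdot\nabla V_0<0$ on $G\setminus\{x^*\}$. The three inequalities hold near $x^*$, where $V=|z|^2$, by \ref{A2}. They hold on the rest of $G$ by compactness.
\end{proof}

Let $\sigma=\inf\{t\ge0:x_t\notin G\}$. For $K$ large enough, $x_{t\wedge\sigma}$ stays in a fixed compact subset of $(0,\infty)^d$.

\begin{lemma}\label{exit}
There is $\theta>0$ such that $\proba(\sigma\le T)\le(1+CT)\,\e^{-\theta K}$ for all $T>0$ and $K$ large enough.
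\end{lemma}

\begin{proof}
Let $F=\e^{\theta KV}$ with $0<\theta\le1$. A jump from a point of $G$ changes the exponent by $\pm\theta\,\partial_jV+\Oh(1/K)$. Since $\e^w-1\le w+Cw^2$ for bounded $w$, we have on $G$
\[
\frac{\gen F}F\le\theta K\,X\cdot\nabla V+C\theta^2K|\nabla V|^2+C\le-\theta(c-C\theta)K|z|^2+C.
\]
Fix $\theta$ so that $c-C\theta>0$. Then $\gen F$ can be positive only where $K|z|^2=\Oh(1)$, and there $F=\Oh(1)$. Thus $\gen F\le C$ on $G$, and Dynkin's formula yields
\[
\e^{\theta Kv}\,\proba(\sigma\le T)\le\E\,F(x_{T\wedge\sigma})\le\e^{\theta K(v-1)}+CT.\qedhere
\]
\end{proof}

\section{Controlling time averages}\label{sec:av}

From now on, unless stated otherwise, $K^2\le T\le\e^{\theta K/2}$. We write $U\lesssim a$ if for each $\eta>0$ there is $C$ such that
\[
\proba(|U|>Ca)\le\eta/K\quad\text{for $K$ large enough}.
\]
Finitely many such bounds can be added and multiplied. By Lemma \ref{exit}, when proving them we may restrict ourselves to the event $\{\sigma>T\}$.

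For a vector-valued function $f$ and $0\le u\le\tau$, define
\[
\av f=\frac1T\int_0^Tf(x_s)\dd s,\qquad
[f]_u=\frac1{T-\tau}\int_0^{T-\tau}f(x_{s+u})\,z_s\tr\dd s.
\]

\begin{lemma}\label{dynkin}
Fix a $C^1$ function $f:(0,\infty)^d\to\real^k$ and a $k\times k$ matrix $H$. Then
\begin{gather}
\av{\gen f}\lesssim T^{-1/2},\label{one}\\
[f]_\tau-\e^{\tau H}[f]_0-\int_0^\tau\e^{(\tau-u)H}[\gen f-Hf]_u\dd u\lesssim T^{-1/2}.\label{two}
\end{gather}
\end{lemma}

\begin{proof}
The martingale $W_t=f(x_{t\wedge\sigma})-f(x_0)-\int_0^{t\wedge\sigma}\gen f(x_s)\dd s$ makes jumps of size $\Oh(1/K)$ at rate $\Oh(K)$. Its predictable quadratic variation therefore grows at rate $\Oh(1/K)$, and $\E|W_T|^2\le CT/K$. By Chebyshev's inequality, $W_T\lesssim\sqrt T$. Since $T\av{\gen f}=-W_T+\Oh(1)$ on $\{\sigma>T\}$, we get \eqref{one}.

On $\{\sigma>T\}$, variation of constants gives, for $0\le s\le T-\tau$,
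\[
f(x_{s+\tau})-\e^{\tau H}f(x_s)-\int_0^\tau\e^{(\tau-u)H}(\gen f-Hf)(x_{s+u})\dd u=\int_s^{s+\tau}\e^{(s+\tau-t)H}\dd W_t.
\]
On this event, the left-hand side of \eqref{two} is thus the average over $s\in[0,T-\tau]$ of
\[
\xi_s=\Big(\int_s^{s+\tau}\e^{(s+\tau-t)H}\dd W_t\Big)\,z_{s\wedge\sigma}\tr.
\]
We have $\E|\xi_s|^2\le C/K$. Moreover $\xi_s$ is determined at time $s+\tau$ and has mean zero given the past at time $s$. Hence $\xi_s$ and $\xi_{s'}$ are orthogonal in $L^2$ when $|s-s'|\ge\tau$. The average has therefore second moment at most $C/(KT)$, and Chebyshev's inequality gives \eqref{two}.
\end{proof}

\begin{lemma}\label{moments}
For each fixed $p\ge2$, we have $\av{|z|^p}\lesssim K^{-p/2}+T^{-1/2}$.
\end{lemma}

\begin{proof}
The function $V^{p/2}$ is $C^2$, with Hessian $\Oh(|z|^{p-2})$ on compact sets. By Taylor's formula and Lemma \ref{lyap}, we have on $G$
\[
\gen V^{p/2}\le-c|z|^p+\frac CK\Big(|z|+\frac1K\Big)^{p-2}\le-\frac c2|z|^p+CK^{-p/2}.
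\]
For the second inequality, distinguish whether or not $\sqrt K|z|$ exceeds a large constant. Now average over time and apply \eqref{one}.
\end{proof}

\section{Fluctuation and correlation relations for the sample}\label{sec:rel}

\subsection{The two relations}

Set $\Gamma(u)=K^{-2}S(u)$ and $\mathcal D=\diag(D_1(x^*),\dots,D_d(x^*))$.

\begin{proposition}\label{relations}
With $\varepsilon=K^{-3/2}+T^{-1/2}$, we have
\begin{gather}
\Gamma(\tau)-\e^{\tau M}\Gamma(0)\lesssim\varepsilon,\label{onsager}\\
M\Gamma(0)+\Gamma(0)M\tr+2K^{-1}\mathcal D\lesssim\varepsilon.\label{kubo}
\end{gather}
\end{proposition}

\begin{proof}
Since $T\ge K^2$, Lemma \ref{moments} gives $\av{|z|^2}\lesssim1/K$ and $\av{|z|^3}\lesssim\varepsilon$. Write
\[
\gen z=X=Mz+r,\qquad\text{where $|r|\le C|z|^2$ on $G$.}
\]
By \eqref{one}, $M\av z+\av r\lesssim T^{-1/2}$. As $M$ is invertible, $\av z\lesssim1/K$. Removing an interval of length $\tau$ from $[0,T]$ changes the average of a bounded function by $\Oh(1/T)$. Hence, on $\{\sigma>T\}$,
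\begin{equation}\label{centre}
\Gamma(u)=[z]_u-\av z\av z\tr+\Oh(1/T)\quad(u=0,\tau),\qquad[z]_0=\av{zz\tr}+\Oh(1/T).
\end{equation}
In particular $\Gamma(u)-[z]_u\lesssim K^{-2}$ and $\Gamma(0)-\av{zz\tr}\lesssim K^{-2}$.

From $|z_{s+u}|^2|z_s|\le|z_{s+u}|^3+|z_s|^3$ we get $\sup_u|[r]_u|\le C\av{|z|^3}\lesssim\varepsilon$. Thus \eqref{two}, with $f=z$ and $H=M$, gives \eqref{onsager}.

Next, since $B(x^*)=D(x^*)$, we have on $G$
\begin{align*}
\gen(zz\tr)&=Xz\tr+zX\tr+K^{-1}\diag(B+D)\\
&=Mzz\tr+zz\tr M\tr+2K^{-1}\mathcal D+\Oh\big(|z|^3+|z|/K\big).
\end{align*}
As $|z|/K\le|z|^3+K^{-3/2}$, averaging over time and applying \eqref{one} gives \eqref{kubo}.
\end{proof}

\subsection{Proof of Theorem \ref{matrix}}\label{proof:matrix}

Choose $C$ so that, with probability at least $1-1/(2K)$, the left-hand sides of \eqref{onsager} and \eqref{kubo} both have norm at most $C\varepsilon$. We work on this event. Note that $K\varepsilon\le K^{-1/2}+C_0^{-1/2}$ is as small as we wish if $C_0$ and $K$ are large.

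The matrix $\Gamma(0)$ is symmetric and positive semidefinite. Let $w$ be a unit eigenvector, with eigenvalue $\gamma\ge0$. Multiplying \eqref{kubo} by $w\tr$ on the left and by $w$ on the right, we find
\[
2\gamma\,|M|\ge-2\gamma\,w\cdot Mw\ge\frac2K\min_jD_j(x^*)-C\varepsilon\ge\frac cK.
\]
Hence $|\Gamma(0)^{-1}|\le CK$, and \eqref{onsager} yields
\[
\delta:=|A-\e^{\tau M}|=\big|\big(\Gamma(\tau)-\e^{\tau M}\Gamma(0)\big)\Gamma(0)^{-1}\big|\le CK\varepsilon.
\]
This is the first bound. Since $\delta$ is small, $A$ is invertible and $\remp$ is well defined.

The second bound is standard perturbation theory. On a Jordan block of $M$ of size $k$ and eigenvalue $\lambda$, the resolvent $(\zeta-\e^{\tau M})^{-1}$ has norm at most $C\sum_{i=1}^k|\zeta-\e^{\tau\lambda}|^{-i}$. If $\zeta$ is an eigenvalue of $\e^{\tau M}+t(A-\e^{\tau M})$ with $0\le t\le1$, then the full resolvent is undefined or has norm at least $1/\delta$. So $|\zeta-\e^{\tau\lambda}|\le C\delta^{1/k}$ for some block. According to whether or not $\operatorname{Re}\lambda=-\res$, we get
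\[
\big||\zeta|-\e^{-\tau\res}\big|\le C\delta^{1/m}\qquad\text{or}\qquad|\zeta|\le\e^{-\tau\res}-c.
\]
These two closed regions are disjoint for small $\delta$. The first contains an eigenvalue when $t=0$, hence also when $t=1$, by continuity of the spectrum. Therefore $|\spr(A)-\e^{-\tau\res}|\le C\delta^{1/m}$, and we conclude by taking logarithms.

The refinement for $C^3$ rates, which is not needed when $m=1$, is proved in Appendix \ref{app:c3}.\qed

\subsection{Proof of Theorem \ref{main}}

Let $T\ge C_0K^2$. If $m=1$, Theorem \ref{matrix} is stronger than \eqref{bound}. If $m=2$ and the rates are $C^3$, it bounds the error by
\[
C\Big(\frac K{\sqrt T}+\frac1K\Big)^{1/2}\le C\Big(\frac{K^{3/2}}{\sqrt T}+\frac1{\sqrt K}\Big),
\]
which again implies \eqref{bound}. If $T\le C_0K^2$, then $K^2/\sqrt T\ge cK$, and the crude bound $|\remp|\le C\log K$ of Proposition \ref{short} suffices.\qed

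\appendix

\section{Short samples}\label{app:short}

\begin{proposition}\label{short}
For $K$ large enough and $\tau+CK^{-1}\log K\le T\le C_0K^2$, with probability $1-o(1/K)$, the empirical resilience is well defined and $|\remp|\le C\log K$.
\end{proposition}

\begin{proof}
It is enough to show that, with probability $1-o(1/K)$,
\begin{equation}\label{det}
|\det S(\tau)|\ge(K^3T)^{-d}.
\end{equation}
Indeed, by the Cauchy-Schwarz inequality, for all $w,w'\in\real^d$,
\[
|w\cdot S(\tau)w'|\le\frac T{T-\tau}\,(w\cdot S(0)w)^{1/2}\,(w'\cdot S(0)w')^{1/2}.
\]
So \eqref{det} implies that $S(0)$ is invertible. As $A$ is similar to $S(0)^{-1/2}S(\tau)S(0)^{-1/2}$, we also get $\spr(A)\le T/(T-\tau)\le K$. In the other direction, $\det S(0)\le CK^{2d}$ on $\{\sigma>T\}$, whence $\spr(A)\ge|\det A|^{1/d}\ge cK^{-7}$.

To prove \eqref{det}, we move a few jump times so as to change only the diagonal of $S(\tau)$. By Lemma \ref{exit}, we may replace $N$ by the process on $\mathbb Z^d$ with the same rates in $KG$ and all rates equal to $K$ elsewhere. Each death rate is then at least $cK$, and the total rate is at most $CK$.

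Take $d\ell$ disjoint intervals of length $3/K$ in $[0,\min(\tau,T-\tau)]$, and assign $\ell$ of them to each species. An interval $I$ assigned to species $j$ is called \emph{good} if
\begin{itemize}
\item the only jumps in $I$ are two deaths of species $j$, one in its first third and one in its last third;
\item the only jump in $I+\tau$ is a death of species $j$ in its middle third.
\end{itemize}
These $2d\ell$ requirements concern disjoint time intervals. Each has conditional probability at least some constant $q>0$, given the past at the start of its interval. Their indicators thus dominate independent Bernoulli variables of parameter $q$, and every species has a good interval except with probability at most $d(1-q^2)^\ell$. We take $\ell=\lceil2q^{-2}\log K\rceil$, which the lower bound on $T$ permits. The exceptional probability is then at most $dK^{-2}$.

Fix one interval for each species. Condition on these $d$ intervals being good and on the path outside them, and let $a_j<b_j$ be the jump times in the $j$th one. The vector $(a,b)$ ranges over a cube of side $1/K$. Its density is proportional to the exponential of minus the total rate integrated over the $d$ intervals. This integral is $\Oh(1)$, so the density is at most $CK^{2d}$.

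Now vary the $a_j$ while keeping the sums $a_j+b_j$ fixed. This changes neither $\mu$ nor the path after time $\tau$. Therefore
\[
(T-\tau)\,\frac{\partial S(\tau)}{\partial a_j}=\big(N(a_j+\tau)-N(b_j+\tau)\big)\,\be_j\tr=\be_j\be_j\tr.
\]
Thus $(T-\tau)S(\tau)=P+\diag(a_1,\dots,a_d)$, where $P$ depends only on the sums. In Gaussian elimination on this matrix, the $j$th pivot equals $a_j$ plus a function of the sums and of $a_1,\dots,a_{j-1}$, provided the previous pivots are nonzero. Integrating first over $a_j$, the conditional probability that it is the first pivot of modulus less than $K^{-3}$ is at most $CK^{2d}K^{-3}K^{-(2d-1)}=CK^{-2}$. If there is no such pivot, \eqref{det} holds. Summing over $j$ and over the $\ell^d$ choices of intervals, we see that \eqref{det} fails with probability $\Oh(K^{-2}(\log K)^d)$.
\end{proof}

\section{Jordan blocks}\label{app:jordan}

\subsection{Rates of class $C^3$: end of the proof of Theorem \ref{matrix}}\label{app:c3}

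Since $|\Gamma(0)^{-1}|\le CK$ with probability at least $1-1/(2K)$, it suffices to prove \eqref{onsager} with $\varepsilon'=K^{-2}+T^{-1/2}$ in place of $\varepsilon$. By \eqref{centre}, this amounts to $[z]_\tau-\e^{\tau M}[z]_0\lesssim\varepsilon'$. Recall that
\begin{equation}\label{recall}
\av z\lesssim1/K,\qquad\av{|z|^2}\lesssim1/K,\qquad\av{|z|^4}\lesssim\varepsilon'.
\end{equation}
Let $M_k$ be the operator on $(\real^d)^{\otimes k}$ obtained by applying $M$ to each factor in turn and summing. Its eigenvalues are sums of $k$ eigenvalues of $M$, so it is invertible. By Taylor's formula there are fixed linear maps $P_1,P_2$ and a fixed tensor $b$ such that, on $G$,
\begin{align*}
\gen z&=Mz+P_1z^{\otimes2}+\Oh(|z|^3),\\
\gen z^{\otimes2}&=M_2z^{\otimes2}+b/K+\Oh(|z|^3+|z|/K),\\
\gen z^{\otimes3}&=M_3z^{\otimes3}+P_2z/K+\Oh(|z|^4+K^{-2}).
\end{align*}
The third line, with \eqref{one} and \eqref{recall}, gives $\av{z^{\otimes3}}\lesssim\varepsilon'$, and hence $[z^{\otimes2}]_0\lesssim\varepsilon'$. As in Carleman linearization, we now apply \eqref{two} with
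\[
f=\begin{pmatrix}z\\ z^{\otimes2}\end{pmatrix},\qquad H=\begin{pmatrix}M&P_1\\0&M_2\end{pmatrix}.
\]
The first two lines and \eqref{recall} give $\sup_u|[\gen f-Hf]_u|\lesssim\varepsilon'$. The first block row of \eqref{two} therefore reads
\[
[z]_\tau-\e^{\tau M}[z]_0-(\e^{\tau H})_{12}\,[z^{\otimes2}]_0\lesssim\varepsilon',
\]
and the claim follows.\qed

\subsection{Two examples: proof of Proposition \ref{counter}}

\textbf{Step 1: the models.} Let $(d,p)=(2,5/2)$ in case (a) and $(d,p)=(3,3)$ in case (b), and put $\varphi(t)=t|t|^{p-1}$. Let $x^*=(1,\dots,1)$ and $M=-\mathrm{Id}+J$, where $J$ has ones just above the diagonal and zeros elsewhere. Let $\chi$ be a smooth function with values in $[0,1]$, equal to $1$ near $x^*$ and supported in a small ball around $x^*$. With $\bar x=\|x\|_1/d$, define
\[
X=\chi\,\big(Mz+\varphi(z\cdot\be_1)\,\be_d\big)-(1-\chi)\,\bar x\,z,\qquad D_j=(1+\bar x)\,x_j,\qquad B=D+X.
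\]
Outside the ball, $B_j=x_j+\bar x$. If the ball is small enough, then $B_j>0$ inside it, and \ref{A2} holds for every $R$ because $w\cdot Mw\le-|w|^2/4$. Assumptions \ref{A1} and \ref{A3}--\ref{A5} are immediate, as are H.1--H.6 and H.8 of \cite{ccmm}. As for H.7, we have $D_j\ge x_j$. Its printed form asks for $D_j\ge c\max_ix_i$, even where $x_j=0$. This is obtained by adding $\|x\|_1$ to every $B_j$ and $D_j$, which affects nothing below.

\smallskip\noindent
\textbf{Step 2: the leading term of $A-\e^M$.} Here $|r|\le C|z|^p$ on $G$, and $T^{-1/2}=K^{-5/2}$. Lemma \ref{moments} and \eqref{one} give $\av{|z|^5}\lesssim K^{-5/2}$ and $\av z\lesssim K^{-p/2}$. Let $\Sigma$ be the unique solution of $M\Sigma+\Sigma M\tr+2\mathcal D=0$, which is positive definite. By \eqref{kubo}, $K\Gamma(0)-\Sigma\lesssim K^{-1/2}$.

Put $y_t=\sqrt Kz_t$. By \eqref{two} and \eqref{centre}, there are events $\Omega_K\subset\{\sigma>T\}$, with $\proba(\Omega_K)\to1$, on which $\av{|y|^5}\le C$ and, uniformly,
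\[
\Delta:=K^{(p-1)/2}(A-\e^M)=\int_0^1\e^{(1-u)M}K^{(p+1)/2}[r]_u\,\Sigma^{-1}\dd u+o(1).
\]
Since $p+1<5$, H\"older's inequality shows that the integrand, and hence $\Delta$, is bounded on $\Omega_K$.

We use Kurtz's central limit theorem \cite[Chapter 11, Theorem 2.3]{ek} in the following form. If the initial points $y_0$ converge as $K\to\infty$, then $(y_t)$ converges in law, in the Skorokhod space, to the Ornstein-Uhlenbeck process
\[
\mathrm dY=MY\dd t+\sqrt{2\mathcal D}\dd\mathcal W
\]
started from their limit, where $\mathcal W$ is a standard Brownian motion.

Let $U$ be uniform on $[0,T-1]$ and independent of the process. The variables $y_U$ are tight, by the bound on $\av{|y|^5}$. By the Markov property and Kurtz's theorem, along any subsequence on which $y_U$ converges in law, $(y_{U+t})_{t\ge0}$ converges in law to a solution $Y$ of the above equation. The total variation distance between the laws of $U$ and $U+t$ tends to zero, so $Y$ is stationary. The limit is therefore the same along all subsequences: it is the centred Gaussian process with $\E[Y(u)Y(0)\tr]=\e^{uM}\Sigma$.

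The bound on $\av{|y|^5}$ also provides uniform integrability. Using Gaussian integration by parts, we obtain
\begin{align*}
\E\big[K^{(p+1)/2}[r]_u\,;\Omega_K\big]&=\E\big[K^{p/2}r(x_{U+u})\,y_U\tr\,;\Omega_K\big]\\
&\longrightarrow\be_d\,\E\big[\varphi(Y_1(u))\,Y(0)\tr\big]=\kappa\,\be_d\be_1\tr\e^{uM}\Sigma,
\end{align*}
where $\kappa=\E\,\varphi'(Y_1(0))>0$. The diagonal entries of $\e^{uM}$ equal $\e^{-u}$, so by dominated convergence $\E[\Delta_{d,1};\Omega_K]\to\kappa/\e$. As $\Delta$ is bounded on $\Omega_K$, the event $\Omega_K\cap\{\Delta_{d,1}\ge\kappa/(2\e)\}$ has probability bounded away from zero.

\smallskip\noindent
\textbf{Step 3: the eigenvalues.} We work on this event. With $h=K^{-(p-1)/(2d)}$, we have $A=\e^{-1}\e^J+h^d\Delta$. Conjugation by $\diag(h,h^2,\dots,h^d)$ multiplies the $(i,k)$ entry of a matrix by $h^{k-i}$. It turns $h^{-1}(A-\e^{-1}\mathrm{Id})$ into
\[
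\e^{-1}J+\Delta_{d,1}\,\be_d\be_1\tr+\Oh(h).
\]
Without the error term, the eigenvalues of this matrix are the $d$th roots of $\e^{1-d}\Delta_{d,1}$, one of which is real and at least $c$. By continuity of the spectrum, $\spr(A)\ge\e^{-1}+ch$ for $K$ large enough. Since $\res=1$, this gives $\remp\le\res-ch$. Finally, $h=K^{-3/8}$ in case (a) and $h=K^{-1/3}$ in case (b).\qed

\end{document}
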